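\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{question}{Question}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}{Corollary}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\renewcommand{\themaincorollary}{\Alph{maincorollary}}
\theoremstyle{remark}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Per}{\mathrm{Per}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{N}}

\title[Periodic points under weak and almost specification]{The threshold for periodic points under weak specification and almost specification}
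\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An expansive homeomorphism with specification has many periodic orbits. We determine what remains of this fact when the gaps between orbit segments, or the numbers of mistakes along them, may depend on their lengths. The exact threshold is boundedness. Under almost specification with a bounded mistake function, tracing points can be chosen periodic, periodic measures are dense, and periodic points grow at the rate given by the topological entropy. On the other hand, for every unbounded function, however slow, each subshift lies in a subshift which has weak specification and almost specification with that function and has no additional periodic points. In particular, there may be no periodic point at all. The aperiodic examples can be chosen so that their only endomorphisms are the powers of the shift.
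\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper, a dynamical system $(X,f)$ consists of a non-empty compact metric space $(X,d)$ and a homeomorphism $f:X\to X$. It is \emph{expansive}, with \emph{expansive constant} $c>0$, if $x=y$ whenever $d(f^ix,f^iy)\leq c$ for all $i\in\bZ$. We put $\bN=\{1,2,\dots\}$, $\Per_n(X)=\{x\in X:f^nx=x\}$ and $\Per(X)=\bigcup_{n\in\bN}\Per_n(X)$. A pair $(x,n)\in X\times\bN$ is called an \emph{orbit segment}.

The specification property of Bowen \cite{Bowen-1971} allows any orbit segments to be traced by one orbit, with gaps that depend only on the precision. We study its two most common relaxations. In the first, the gaps depend on the lengths of the segments.

\begin{definition}\label{def-weak}
The system $(X,f)$ has \emph{weak specification} with \emph{gap function} $M(n,\varepsilon)$ if the following holds. Given $\varepsilon>0$, orbit segments $(x_1,n_1),\dots,(x_k,n_k)$ and integers $s_1,\dots,s_k$ with $s_{i+1}\geq s_i+n_i+M(n_i,\varepsilon)$, some $z\in X$ satisfies
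\[
d(f^{s_i+j}z,f^jx_i)\leq\varepsilon\qquad(1\leq i\leq k,\ 0\leq j<n_i).
\]
A second version is obtained by writing $M(n_{i+1},\varepsilon)$ for $M(n_i,\varepsilon)$. If $M$ does not depend on $n$, then $(X,f)$ has \emph{specification}.
\end{definition}

In the second, there are no gaps, but the tracing may fail at a few times.

\begin{definition}\label{def-almost}
The system $(X,f)$ has \emph{almost specification} with \emph{mistake function} $g(n,\varepsilon)$ if the following holds. Given $\varepsilon>0$ and orbit segments $(x_1,n_1),\dots,(x_k,n_k)$, put $s_i=n_1+\dots+n_{i-1}$. Then some $z\in X$ satisfies
\[
\big|\{0\leq j<n_i:d(f^{s_i+j}z,f^jx_i)>\varepsilon\}\big|\leq g(n_i,\varepsilon)\qquad(1\leq i\leq k).
\]
The times counted on the left are the \emph{$\varepsilon$-mistakes} of $z$ on the $i$th segment. We call $g$ \emph{bounded} if $\sup_ng(n,\varepsilon)<\infty$ for each $\varepsilon>0$.
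\end{definition}

One usually also asks that $M$ and $g$ be $o(n)$. Weak specification, also called non-uniform or almost weak specification, goes back to the work of Marcus \cite{Marcus} on ergodic toral automorphisms. Almost specification is due to Pfister and Sullivan \cite{PS} and Thompson \cite{Thompson}, and holds for all $\beta$-shifts. See \cite{KLO} for a survey.

Neither definition mentions periodic points. For expansive systems with specification this makes no difference, since the tracing point can then be taken periodic (see \cite{KLO}). For subshifts, the existence and density of periodic points is a theorem of Bertrand \cite{Bertrand}, found independently by Weiss \cite[Theorem 5.1]{CSC}. Periodic tracing is the basis of Sigmund's theorem that periodic measures are dense \cite{Sigmund}, and of Bowen's theorem that the growth rate of $|\Per_n(X)|$ is the topological entropy \cite{Bowen-1974}.

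For the two relaxations less is known. Periodic tracing is either proved for the system at hand, as in \cite{Marcus}, or taken as an extra hypothesis, as in \cite{LTY}. Climenhaga and Pavlov \cite{CP} obtain periodic orbits for subshifts with a bounded mistake function under a one-sided hypothesis, in which only one of two concatenated words may be changed. In the negative direction, an example attributed to E.~Lindenstrauss (see \cite{AAN}) gives a topologically exact one-sided subshift without periodic points, but its gaps grow at least linearly. Hochman \cite{Hochman} showed that Bertrand's theorem fails for $\bZ^2$-actions. As far as we know, the following question for a single homeomorphism has not been answered.

\begin{question}\label{question}
Must an expansive system with weak specification or almost specification have a periodic point? If not, which gap functions and which mistake functions force one?
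\end{question}

For uniqueness of the measure of maximal entropy, Pavlov \cite{Pavlov-2016,Pavlov-2019} found that the critical growth of the gap function is $\log n$, and that uniqueness can fail with a constant mistake function. We answer Question \ref{question} completely, and the answer differs on both counts. Every bounded mistake function forces periodic points, and no unbounded gap function does. Table \ref{table} summarizes the results.

\begin{table}[h]
\centering\small
\begin{tabular}{p{3.1cm}p{3.9cm}p{4.4cm}}
\toprule
 & Bounded mistake function & Any unbounded gap function\\
\midrule
Periodic points & Dense in the measure center (Theorem \ref{thm-bounded}) & Those of an arbitrary subshift, possibly none (Theorem \ref{thm-unbounded})\\
\midrule
Periodic measures & Dense (Theorem \ref{thm-bounded}) & Need not exist (Theorem \ref{thm-unbounded})\\
\midrule
Growth of $|\Per_n(X)|$ & Rate $h_{top}(f)$ (Theorem \ref{thm-bounded}) & May have a smaller rate (Corollary \ref{cor-growth})\\
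\bottomrule
\end{tabular}
\medskip
\caption{Periodic orbits of expansive systems.}\label{table}
\end{table}

\subsection{Bounded mistake functions}

Let $\mathcal{M}_f(X)$ be the space of invariant Borel probability measures, with the weak$^*$ topology. A \emph{periodic measure} is an invariant measure carried by one periodic orbit. The \emph{measure center} is the closure of the union of the supports of all invariant measures.

\begin{maintheorem}\label{thm-bounded}
Suppose that $(X,f)$ is expansive and has almost specification with a bounded mistake function. Then
\begin{enumerate}
\item for every $\varepsilon>0$ there is $C\in\bN$ such that any orbit segments of total length $n\geq C$ are traced, as in Definition \ref{def-almost}, by a point of $\Per_n(X)$ with at most $C$ $\varepsilon$-mistakes on each segment;
\item the periodic measures are dense in $\mathcal{M}_f(X)$, and $\overline{\Per(X)}$ is the measure center;
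\item $\displaystyle\lim_{n\to\infty}\frac1n\log|\Per_n(X)|=h_{top}(f)$.
\end{enumerate}
\end{maintheorem}

The argument of Bertrand and Weiss uses that a gap of fixed length has finitely many fillings. In Theorem \ref{thm-bounded} the mistakes can lie arbitrarily far from the junction, on either side, so there are infinitely many possible repairs. However, there are only countably many, and we replace their minimality argument by the Baire category theorem.

\subsection{Unbounded gap functions}

Our examples are subshifts of $\cA^{\bZ}$, where $\cA$ is any finite alphabet with at least two letters. Let $\sigma$ be the shift and $\cL(X)$ the language of a subshift $X$.

\begin{definition}\label{def-words}
Let $\gamma:\bN\to\bN$ be non-decreasing, and let $X$ be a subshift.
\begin{itemize}
\item $X$ is \emph{$\gamma$-gluing} if for all non-empty $u,v\in\cL(X)$ and all $\ell\geq\gamma(\min\{|u|,|v|\})$ there is a word $w$ of length $\ell$ with $uwv\in\cL(X)$.
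\item $X$ is \emph{$\gamma$-correcting} if every concatenation $u_1\cdots u_k$ of non-empty words of $\cL(X)$ can be turned into a word of $\cL(X)$ by changing at most $\gamma(|u_i|)$ letters of each $u_i$.
\end{itemize}
\end{definition}

These are the symbolic forms of Definitions \ref{def-weak} and \ref{def-almost}. A $\gamma$-gluing subshift has both versions of weak specification and is $\gamma$-correcting; see Lemma \ref{lem-dictionary}.

\begin{maintheorem}\label{thm-unbounded}
Let $\gamma:\bN\to\bN$ be non-decreasing and unbounded, let $Z\subset\cA^{\bZ}$ be a subshift or the empty set, and let $\delta>0$. Then there is a subshift $X\subset\cA^{\bZ}$ such that
\begin{enumerate}
\item $X$ is $\gamma$-gluing;
\item $Z\subset X$ and $\Per(X)=\Per(Z)$;
\item $h_{top}(X)>\log|\cA|-\delta$.
\end{enumerate}
In particular, some $\gamma$-gluing subshift on two letters has no periodic point.
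\end{maintheorem}

Thus an unbounded gap function places no restriction on the set of periodic points of a subshift. The two theorems give the answer to Question \ref{question}.

\begin{maincorollary}\label{cor-threshold}
For a non-decreasing function $\gamma:\bN\to\bN$, the following are equivalent:
\begin{enumerate}
\item $\gamma$ is bounded;
\item every $\gamma$-correcting subshift has a periodic point;
\item every $\gamma$-gluing subshift has a periodic point.
\end{enumerate}
\end{maincorollary}

When periodic points do exist, their growth need not detect the entropy.

\begin{maincorollary}\label{cor-growth}
Let $\gamma$ be non-decreasing and unbounded, and let $0\leq a<b<\log2$. Then some $\gamma$-gluing subshift $X\subset\{0,1\}^{\bZ}$ satisfies
\[
\lim_{n\to\infty}\frac1n\log|\Per_n(X)|=a\qquad\text{and}\qquad h_{top}(X)>b.
\]
\end{maincorollary}

\subsection{Endomorphisms}

An \emph{endomorphism} of a subshift $X$ is a continuous map $X\to X$ which commutes with $\sigma$. Bertrand's theorem says more precisely that a subshift with specification has a synchronizing word. Such a word allows marker constructions, so an infinite subshift with specification has a large automorphism group (see \cite{FF}). This consequence is also lost for every unbounded gap function.

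\begin{maintheorem}\label{thm-endo}
Let $\gamma:\bN\to\bN$ be non-decreasing and unbounded. Then there is a $\gamma$-gluing subshift $X\subset\cA^{\bZ}$ which has no periodic point and whose only endomorphisms are the maps $\sigma^t$, $t\in\bZ$.
\end{maintheorem}

\begin{remark}
The examples are decreasing intersections of mixing subshifts of finite type, each obtained from the previous one by forbidding one long word. This kind of perturbation is classical; see Lind \cite{Lind}. What keeps the gap small is the choice of the two ends of each forbidden word (Lemma \ref{lem-choice}). The proof of Theorem \ref{thm-endo} also uses an idea of Boyle and Krieger \cite{BK}: a block map which preserves enough periodic orbits is a power of the shift.
\end{remark}

\textbf{Organization of this paper.}
Section \ref{sec-pre} fixes notation and records some elementary facts. Section \ref{sec-bounded} contains a closing lemma and the proof of Theorem \ref{thm-bounded}. In Section \ref{sec-unbounded} we build the examples and prove Theorem \ref{thm-unbounded} and Corollaries \ref{cor-threshold} and \ref{cor-growth}. Theorem \ref{thm-endo} is proved in Section \ref{sec-endo}.

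\section{Preliminaries}\label{sec-pre}

\subsection{Expansiveness and entropy}

A set is \emph{$(n,\eta)$-separated} if any two distinct points $x,y$ of it satisfy $d(f^ix,f^iy)>\eta$ for some $0\leq i<n$. Let $s_n(\eta)$ be the largest size of such a set. By \cite[Chapter 7]{Walters},
\begin{equation}\label{eq-entropy}
h_{top}(f)=\sup_{\eta>0}\liminf_{n\to\infty}\frac1n\log s_n(\eta)=\sup_{\eta>0}\limsup_{n\to\infty}\frac1n\log s_n(\eta).
\end{equation}

\begin{lemma}\label{lem-uniform}
Let $c$ be an expansive constant and $\delta>0$. There is $R\in\bN$ such that $d(x,y)\leq\delta$ whenever $d(f^ix,f^iy)\leq c$ for all $|i|\leq R$.
\end{lemma}

\begin{proof}
Otherwise, a limit of counterexamples as $R\to\infty$ is a pair of distinct points whose orbits stay within distance $c$.
\end{proof}

\subsection{The measure center}

Let $Y$ be the measure center. It is non-empty and compact, $f(Y)=Y$, and each non-empty relatively open subset of $Y$ has positive measure for some element of $\mathcal{M}_f(X)$. The next fact is well known.

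\begin{lemma}\label{lem-center}
The point $z$ in Definition \ref{def-almost} can be chosen in $Y$.
\end{lemma}

\begin{proof}
Let $n=n_1+\dots+n_k$ and let $A$ be the set of points $z$ satisfying the inequalities of Definition \ref{def-almost}. It is closed. Tracing $m$ consecutive copies of the given list shows that $\bigcap_{j=0}^{m-1}f^{-jn}A\neq\varnothing$. Hence $\bigcap_{j\geq0}f^{-jn}A$ is a non-empty compact set which $f^n$ maps into itself, and it carries an $f^n$-invariant probability measure $\nu$. Since $\frac1n\sum_{i=0}^{n-1}f^i_*\nu$ is $f$-invariant, the support of $\nu$ lies in $A\cap Y$.
\end{proof}

\subsection{Symbolic dynamics}

A \emph{subshift} is a non-empty closed set $X\subset\cA^{\bZ}$ with $\sigma X=X$, where $(\sigma x)_i=x_{i+1}$. We use the metric $d(x,y)=2^{-\min\{|i|:x_i\neq y_i\}}$, and write $x_I$ for the restriction of $x$ to an interval of integers $I$. We refer to \cite{LM} for two standard facts: periodic points are dense in an irreducible subshift of finite type, and every endomorphism $\Phi$ has a \emph{radius} $r$, meaning that $(\Phi x)_i$ is a fixed function of $x_{[i-r,i+r]}$.

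\begin{lemma}\label{lem-dictionary}
For $\varepsilon>0$, let $r\geq0$ be the least integer with $2^{-r-1}\leq\varepsilon$.
\begin{enumerate}
\item A $\gamma$-gluing subshift has both versions of weak specification, with $M(n,\varepsilon)=\gamma(n+2r)+2r$.
\item A $\gamma$-gluing subshift is $\gamma$-correcting.
\item A $\gamma$-correcting subshift has almost specification, with $g(n,\varepsilon)=(2r+1)\gamma(n)+2r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Points which agree on $[-r,r]$ are within distance $\varepsilon$. For (1), join the words $(x_i)_{[-r,n_i+r)}$ one at a time, from the last to the first for one version and from the first to the last for the other.

For (2), proceed from $u_k$ to $u_1$. If $|u_i|>\gamma(|u_i|)$, erase the last $\gamma(|u_i|)$ letters of $u_i$ and use their places as a gap. Otherwise, extend the word built so far by $|u_i|$ letters to the left inside $\cL(X)$.

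For (3), correct the words $(x_i)_{[0,n_i)}$. Each changed letter causes at most $2r+1$ mistakes on its segment, and each end of the segment causes at most $r$.
\end{proof}

Let $O\subset\cA^{\bZ}$ be a periodic orbit of least period $p$. An \emph{$O$-word} is a word which occurs in a point of $O$. Since $p$ consecutive letters determine a $p$-periodic sequence, we have the following.

\begin{lemma}\label{lem-periodic}
Let $w$ be an $O$-word with $|w|\geq p$. For each $j$, exactly one word $a$ of length $j$ makes $aw$ an $O$-word, and likewise on the right. If $x_I$ and $x_J$ are $O$-words and $|I\cap J|\geq p$, then $x_{I\cup J}$ is an $O$-word.
\end{lemma}

\section{Bounded mistake functions: closing of orbit segments}\label{sec-bounded}

In this section $(X,f)$ is expansive with expansive constant $c$.

\subsection{A closing lemma}

The hypothesis of the next proposition involves no uniformity in $x$ and $y$.

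\begin{proposition}\label{prop-closing}
Let $Y\subset X$ be non-empty and compact with $f(Y)=Y$, and let $0<\varepsilon\leq c/6$. Suppose that for all $x,y\in Y$ there is $z\in Y$ with
\begin{equation}\label{eq-join}
d(f^{-i}z,f^{-i}x)\leq\varepsilon\quad\text{and}\quad d(f^iz,f^iy)\leq\varepsilon\qquad\text{for all large }i.
\end{equation}
Then there are non-empty relatively open sets $U,V\subset Y$ and $N\in\bN$ with the following property. If $p>2N$ and $y\in V\cap f^{-p}U$, then some $q\in\Per_p(X)$ satisfies
\[
d(f^iq,f^iy)\leq3\varepsilon\qquad(N<i<p-N).
\]
\end{proposition}

\begin{proof}
\textbf{Step 1: one junction serves an open set of pairs.}
Let $E$ be a countable dense subset of $Y$. For $m\in\bN$ and $e\in E$, let $C_{m,e}$ be the set of $(x,y)\in Y\times Y$ for which some $z\in Y$ satisfies
\begin{equation}\label{eq-junction}
\begin{cases}
d(f^iz,f^ix)\leq\varepsilon&\text{for }i<-m,\\
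d(f^iz,f^ie)\leq\varepsilon&\text{for }|i|\leq m,\\
d(f^iz,f^iy)\leq\varepsilon&\text{for }i>m.
\end{cases}
\end{equation}
These countably many sets are closed by compactness, and they cover $Y\times Y$ by \eqref{eq-join}. By Baire's theorem, we can fix $m$, $e$ and non-empty relatively open sets $U^*,V\subset Y$ with $U^*\times V\subset C_{m,e}$.

Choose $0<\delta\leq\varepsilon$ and a non-empty relatively open set $U\subset Y$ such that every point of $Y$ within distance $\delta$ of a point of $U$ lies in $U^*$. Let $R$ be given by Lemma \ref{lem-uniform} for this $\delta$, and put $N=m+R$.

\textbf{Step 2: repeated use of the junction.}
Fix $p>2N$ and $y\in V\cap f^{-p}U$. We construct points $z_k\in Y$ with
\begin{equation}\label{eq-future}
d(f^iz_k,f^iy)\leq\varepsilon\qquad(i>m),
\end{equation}
beginning with $z_0=y$. Suppose that $z_{k-1}$ is given. Since $p-R>m$, \eqref{eq-future} and Lemma \ref{lem-uniform} give $d(f^pz_{k-1},f^py)\leq\delta$. Thus $f^pz_{k-1}\in U^*$. Let $z_k$ satisfy \eqref{eq-junction} for the pair $(f^pz_{k-1},y)$. Then \eqref{eq-future} holds for $z_k$, and
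\begin{equation}\label{eq-past}
d(f^iz_k,f^{i+p}z_{k-1})\leq\varepsilon\qquad(i<-m).
\end{equation}
Let $(\xi_i)_{i\in\bZ}$ be the $p$-periodic sequence with $\xi_i=f^ie$ for $|i|\leq m$ and $\xi_i=f^iy$ for $m<i<p-m$. For $k\geq1$ we have
\begin{equation}\label{eq-period}
d(f^iz_k,\xi_i)\leq\varepsilon\qquad(-m\leq i<p-m).
\end{equation}

\textbf{Step 3: the errors do not accumulate.}
We claim that for $0\leq j\leq k$,
\begin{equation}\label{eq-errors}
d(f^{i-jp}z_k,f^iz_{k-j})\leq2\varepsilon\qquad(i<p-m).
\end{equation}
This is trivial for $j=0$. Assume it for some $j<k$, and let $i<-m$. All times within $R$ of $i$ are less than $p-m$, so Lemma \ref{lem-uniform} improves the bound at time $i$ to $\delta$. By \eqref{eq-past},
\[
d(f^{i-jp}z_k,f^{i+p}z_{k-j-1})\leq\delta+\varepsilon\leq2\varepsilon.
\]
This is \eqref{eq-errors} for $j+1$ at time $i+p$, and the claim follows.

By \eqref{eq-period} and \eqref{eq-errors}, we have $d(f^iz_k,\xi_i)\leq3\varepsilon$ for $-(k-1)p-m\leq i<p-m$. Hence a limit point $q$ of the sequence $f^{-kp}z_{2k}$ satisfies $d(f^iq,\xi_i)\leq3\varepsilon$ for all $i\in\bZ$. So does $f^pq$. As $6\varepsilon\leq c$, we get $f^pq=q$.
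\end{proof}

We note a consequence which does not involve specification.

\begin{corollary}
Suppose that $(X,f)$ is expansive and that the unstable set of each point meets the stable set of each point. Suppose also that it is transitive, in the sense that for all non-empty open sets $A,B$ there are arbitrarily large $n$ with $A\cap f^{-n}B\neq\varnothing$. Then $\Per(X)$ is dense in $X$.
\end{corollary}

\begin{proof}
Let $x\in X$ and $0<\varepsilon\leq c/6$. Proposition \ref{prop-closing} applies with $Y=X$. Using transitivity twice, we find $y\in V$, $i>N$ and $p>i+N$ with $d(f^iy,x)<\varepsilon$ and $f^py\in U$. The resulting periodic point $q$ satisfies $d(f^iq,x)<4\varepsilon$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-bounded}}

Assume the hypotheses of Theorem \ref{thm-bounded}. Let $Y$ be the measure center, and let $K(\varepsilon)\in\bN$ be an upper bound for $g(\cdot,\varepsilon)$. We first close a single orbit segment.

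\begin{lemma}\label{lem-single}
For $0<\varepsilon\leq c/6$ there is $C_0\in\bN$ such that for all $x\in X$ and $n\geq C_0$, some $q\in\Per_n(X)$ satisfies $d(f^iq,f^ix)\leq4\varepsilon$ for all but at most $C_0$ values of $i\in[0,n)$.
\end{lemma}

\begin{proof}
Let $x',y'\in Y$. Consider the set of $z\in Y$ for which $d(f^iz,f^ix')>\varepsilon$ at no more than $K(\varepsilon)$ times in $[-n,0)$, and $d(f^iz,f^iy')>\varepsilon$ at no more than $K(\varepsilon)$ times in $[0,n)$. These sets are closed, decrease with $n$, and are non-empty by Lemma \ref{lem-center}. A point of their intersection satisfies \eqref{eq-join} for $(x',y')$. So Proposition \ref{prop-closing} provides $U$, $V$ and $N$.

Choose $a_0\in V$, $b_0\in U$ and $0<\eta\leq\varepsilon$ so that the balls of radius $2\eta$ in $Y$ about $a_0$ and $b_0$ lie in $V$ and $U$, respectively. Let $V_0,U_0$ be the corresponding open balls of radius $\eta$, and put $K=K(\eta)$. There are invariant measures with $\mu(V_0)>0$ and $\nu(U_0)>0$. Poincar\'e recurrence for $\mu\times\nu$ gives points $a,b$ and times $0=t_0<t_1<\dots<t_{2K}$ with
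\[
f^{t_j}a\in V_0\quad\text{and}\quad f^{t_j}b\in U_0\qquad(0\leq j\leq2K).
\]
Put $T=t_{2K}+1$ and $C_0=T+2N+K$.

Let $x\in X$ and $n\geq C_0$. By Lemma \ref{lem-center}, some $z\in Y$ traces the segments
\[
(a,T),\qquad(f^Tx,n-T),\qquad(b,T)
\]
with at most $K$ $\eta$-mistakes on each. Among the $2K+1$ times $t_j$ there is one, say $t$, which is a mistake on neither the first nor the third segment. Then $f^tz\in V$ and $f^{n+t}z\in U$.

Apply Proposition \ref{prop-closing} to $f^tz$ with $p=n$, and move the resulting periodic point by $f^{-t}$. We obtain $q\in\Per_n(X)$ with $d(f^iq,f^iz)\leq3\varepsilon$ for $t+N<i<n+t-N$. This range contains $[T+N,n-N)$, on which $d(f^iz,f^ix)\leq\varepsilon$ with at most $K$ exceptions.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm-bounded}}]
(1) Put $\varepsilon'=\min\{\varepsilon/5,c/6\}$ and let $C_0$ be given by Lemma \ref{lem-single} for $\varepsilon'$. Trace the segments by a point $z$ with at most $K(\varepsilon')$ $\varepsilon'$-mistakes on each, and apply that lemma to $(z,n)$. This proves (1) with $C=C_0+K(\varepsilon')$.

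(2) Let $\mu\in\mathcal{M}_f(X)$, let $\eta>0$, and let $\mathcal{F}$ be a finite set of continuous functions $X\to[0,1]$. An average of finitely many ergodic measures, with repetitions allowed, gives each $\varphi\in\mathcal{F}$ an integral within $\eta/2$ of $\int\varphi\,\mathrm{d}\mu$. Taking generic points $x_1,\dots,x_k$ for these measures, we have for large $n$
\[
\bigg|\frac1{kn}\sum_{i=1}^k\sum_{j=0}^{n-1}\varphi(f^jx_i)-\int\varphi\,\mathrm{d}\mu\bigg|<\eta\qquad(\varphi\in\mathcal{F}).
\]
Choose $\varepsilon$ so that $d(x,y)\leq\varepsilon$ implies $|\varphi(x)-\varphi(y)|\leq\eta$ for $\varphi\in\mathcal{F}$. Apply (1) to $(x_1,n),\dots,(x_k,n)$. The periodic measure of the resulting point gives each $\varphi\in\mathcal{F}$ an integral within $2\eta+C/n$ of $\int\varphi\,\mathrm{d}\mu$. Hence the periodic measures are dense.

An open set which meets $Y$ has positive measure for some invariant measure, and therefore for some periodic measure. As $\Per(X)\subset Y$, we conclude that $\overline{\Per(X)}=Y$.

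(3) The set $\Per_n(X)$ is $(n,c)$-separated, so the upper limit is at most $h_{top}(f)$. For the lower limit, fix $\varepsilon>0$, let $C$ be as in (1), and let $D\subset X$ be finite and $\varepsilon$-dense. For $n\geq C$ and $x\in X$, record a point of $\Per_n(X)$ which traces $(x,n)$ with at most $C$ mistakes. For each mistake $j$, also record $j$ together with a point of $D$ within $\varepsilon$ of $f^jx$. Two points with the same record stay within $2\varepsilon$ during $[0,n)$. Therefore
\[
s_n(2\varepsilon)\leq(n|D|+1)^C\,|\Per_n(X)|,
\]
and \eqref{eq-entropy} completes the proof.
\end{proof}

\section{Examples with unbounded gap functions: prescribed periodic points}\label{sec-unbounded}

Fix a non-decreasing unbounded function $\gamma:\bN\to\bN$. We remove periodic orbits one at a time, by forbidding one long word from each. The difficulty is that a single word $v$ may begin with almost all of many different forbidden words. A short gap in front of $v$ could not interrupt all of them. Condition (A3) below prevents this.

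\subsection{Admissible sequences of forbidden words}

Consider a finite or infinite sequence of triples $(O_n,L_n,F_n)$, $n\geq1$. Here $O_n\subset\cA^{\bZ}$ is a periodic orbit, $L_n\in\bN$, and $F_n$ is an $O_n$-word. Let $p_n$ be the least period of $O_n$, and put $N_n=|F_n|$ and $N_0=1$.

A word or right-infinite sequence $v$ is \emph{left $(n,L)$-critical} if $F_n$ is a prefix of $av$ for some word $a$ with $1\leq|a|\leq L$. \emph{Right $(n,L)$-critical} words are defined symmetrically.

\begin{definition}
The sequence is \emph{admissible} if
\begin{enumerate}[label=(A\arabic*)]
\item $L_n\geq\max\{N_{n-1},p_n+4n\}$ and $\gamma(L_n)\geq4n+2$;
\item $N_n\geq2^{n+4}L_n$;
\item for $n<m$, no word is both left $(n,2L_n)$-critical and left $(m,2L_n)$-critical, and the same holds on the right.
\end{enumerate}
\end{definition}

These conditions are symmetric under reversal of words, so each statement below has a mirror version. Let $k\geq0$ be at most the length of the sequence, where $k=\infty$ is allowed for an infinite sequence. A word is \emph{$k$-free} if it contains no $F_n$ with $n\leq k$. Let $X_k$ be the set of points of $\cA^{\bZ}$ all of whose subwords are $k$-free. Thus $X_0=\cA^{\bZ}$ and $X_\infty=\bigcap_kX_k$. Note that $O_n\cap X_n=\varnothing$.

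\begin{lemma}\label{lem-choice}
Let an admissible sequence of length $m-1\geq0$ be given, and let $O\subset X_{m-1}$ be a periodic orbit. For every sufficiently large $L$, the sequence has an admissible extension with $O_m=O$ and $L_m=L$.
\end{lemma}

\begin{proof}
Condition (A1) holds for large $L$ because $\gamma$ is unbounded. Fix $x\in O$. For $n<m$, let
\[
T_n=\{s\in\bZ:x_{[s,\infty)}\text{ is left }(n,2L_n)\text{-critical}\}.
\]
We claim that no two elements $s<s'$ of $T_n$ satisfy $2L_n\leq s'-s\leq N_n/2$. Suppose they do. Since $s\in T_n$, the word $x_{[s,s+N_n-2L_n)}$ is an $O_n$-word. Its interval contains $[s'-2L_n,s'+p_n)$, as $N_n/2\geq2L_n+p_n$. Since $s'\in T_n$, the word $F_n$ is a prefix of $ax_{[s',\infty)}$ for some $a$ with $|a|\leq2L_n$. Lemma \ref{lem-periodic} forces $a=x_{[s'-|a|,s')}$. Hence $F_n$ occurs in $x$, contrary to $x\in X_{m-1}$.

Call $t\in\bZ$ \emph{left bad} if $t+i\in T_n$ for some $n<m$ and $1\leq i\leq2L_n$. Divide $\bZ$ into intervals of length $2^{n+3}L_n\leq N_n/2$. By the claim, the elements of $T_n$ in one interval differ by less than $2L_n$, so together they make at most $4L_n$ integers left bad. The left bad integers therefore form a periodic set of density at most $\sum_{n\geq1}2^{-n-1}<1$. The same holds for the symmetrically defined \emph{right bad} integers.

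Choose $t$ which is not left bad, and $t'\geq t+2^{m+4}L$ which is not right bad. Put $F_m=x_{[t,t']}$, so that (A2) holds. Let $n<m$, and let $v$ be left $(m,2L_n)$-critical. Then $v$ begins with $x_{[t+i,t']}$ for some $1\leq i\leq2L_n$, and this word is longer than $N_n$. If $v$ were also left $(n,2L_n)$-critical, we would have $t+i\in T_n$, which is excluded. The same argument applies on the right, so (A3) holds.
\end{proof}

\subsection{Gluing of words}

Fix an admissible sequence. The first lemma says that two letters suffice to interrupt any given periodic orbit.

\begin{lemma}\label{lem-break}
Let $v$ be $k$-free, where $k\leq\infty$.
\begin{enumerate}
\item The word $bv$ is $k$-free for all but at most one letter $b$.
\item If $O$ is a periodic orbit of least period $p\leq|v|$, then there are letters $a,b$ such that $abv$ is $k$-free and its first $p+2$ letters do not form an $O$-word.
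\end{enumerate}
Consequently, $X_k$ is a subshift and $\cL(X_k)$ is the set of $k$-free words.
\end{lemma}

\begin{proof}
Call a letter $b$ \emph{blocked} for $v$ if $bv$ is not $k$-free. In this case some $F_n$ is a prefix of $bv$, so $v$ is left $(n,1)$-critical. By (A3), $n$ is determined by $v$, and $b$ is the first letter of $F_n$. This proves (1). Since $|\cA|\geq2$, statement (1) and its mirror version extend each $k$-free word to a point of $X_k$, which gives the last assertion.

For (2), suppose first that no letter is blocked for $v$. By Lemma \ref{lem-periodic}, we can choose $b$ so that the first $p+1$ letters of $bv$ do not form an $O$-word. Then we choose $a$ by (1).

Suppose now that $b'v$ begins with $F_n$ for some letter $b'$ and some $n\leq k$. Take any $b\neq b'$. Then $bv$ is $k$-free, and we claim that no letter is blocked for it. Indeed, if $abv$ begins with $F_m$, then $v$ is left $(m,2)$-critical, so $m=n$ by (A3). But then both $bv$ and $b'v$ begin with $O_n$-words of length $p_n+1$, contrary to Lemma \ref{lem-periodic}. So we are free to choose $a$ such that the first $p+1$ letters of $abv$ do not form an $O$-word.
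\end{proof}

Next we glue in $X_k$, with a gap that does not depend on the lengths of the forbidden words.

\begin{lemma}\label{lem-finite}
If $k<\infty$ and $u,v$ are $k$-free, then $uwv$ is $k$-free for some word $w$ of length $4k$. In particular, $X_k$ is an irreducible subshift of finite type.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Let $k\geq1$. After extending $u$ to the left and $v$ to the right, we may assume that $|u|,|v|\geq p_k$. By Lemma \ref{lem-break} (2) and its mirror version, we can add two letters after $u$ and two letters before $v$ to obtain $k$-free words $u'$ and $v'$ such that neither the last $p_k+2$ letters of $u'$ nor the first $p_k+2$ letters of $v'$ form an $O_k$-word. By induction, $u'w'v'$ is $(k-1)$-free for some $w'$ of length $4(k-1)$.

Suppose that $F_k$ occurs in $u'w'v'$. The occurrence does not lie in $u'$, so it ends after $u'$ does. It cannot cover the last $p_k+2$ letters of $u'$, so it covers at most $p_k+1$ letters of $u'$. The same is true for $v'$. Thus $N_k\leq2(p_k+1)+4(k-1)$, contrary to (A1) and (A2).
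\end{proof}

\begin{proposition}\label{prop-gluing}
For every infinite admissible sequence, $X_\infty$ is $\gamma$-gluing and
\[
h_{top}(X_\infty)\geq\frac{L_1}{L_1+1}\log|\cA|.
\]
\end{proposition}

\begin{proof}
Let $u,v$ be non-empty $\infty$-free words, and let $k\geq0$ be least with $|u|\leq L_{k+1}$. Put $\ell_0=1$ if $k=0$, and $\ell_0=4k+2$ otherwise. By (A1), we have $\ell_0\leq\gamma(|u|)$ and $|u|+\ell_0\leq2L_{k+1}$. We show that $uwv$ is $\infty$-free for some $w$ of length $\ell_0$.

By (A3), there is at most one index $m>k$ for which $v$ is left $(m,2L_{k+1})$-critical. Suppose that $|w|=\ell_0$ and that $F_n$ occurs in $uwv$ for some $n>k$. The occurrence does not lie in $v$, so it begins in $uw$. Therefore
\begin{equation}\label{eq-unique}
\text{$m$ exists, $n=m$, and the occurrence covers the first $p_m$ letters of $v$,}
\end{equation}
the last statement because $N_m-2L_{k+1}\geq p_m$. This inequality also shows that $|v|\geq p_m$ whenever $m$ exists.

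\textbf{Case 1: $k=0$.}
If $m$ does not exist, any letter $w$ works by \eqref{eq-unique}. Otherwise, choose a letter $w$ such that the first $p_m+1$ letters of $wv$ do not form an $O_m$-word. An occurrence as in \eqref{eq-unique} would cover these letters, so there is none.

\textbf{Case 2: $k\geq1$.}
By Lemma \ref{lem-break}, there is an $\infty$-free word $v'=abv$, with $a,b\in\cA$, whose first $p_m+2$ letters do not form an $O_m$-word in case $m$ exists. By Lemma \ref{lem-finite}, $uw'v'$ is $k$-free for some $w'$ of length $4k$. Put $w=w'ab$. An occurrence of $F_n$ with $n>k$ does not lie in $v'$. By \eqref{eq-unique}, it would be an $O_m$-word covering the first $p_m+2$ letters of $v'$, which is impossible.

The number $\ell_0$ depends only on $|u|$. Given $\ell\geq\gamma(|u|)$, we first extend $v$ to the left by $\ell-\ell_0$ letters, using Lemma \ref{lem-break} (1), and then apply the above. Gaps $\ell\geq\gamma(|v|)$ are treated symmetrically. So $X_\infty$ is $\gamma$-gluing.

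Finally, all words of length $L_1$ are $\infty$-free. By Case 1, any $j$ of them can be joined, from the last to the first, with gaps of one letter. Hence $X_\infty$ has at least $|\cA|^{jL_1}$ words of length $j(L_1+1)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-unbounded} and its corollaries}

\begin{proof}[{\bf Proof of Theorem \ref{thm-unbounded}}]
If $Z=\cA^{\bZ}$, take $X=Z$. Otherwise, fix a word $u_0$ which does not occur in $Z$. We build an infinite admissible sequence in which $L_1\geq|u_0|$ and $\log|\cA|<\delta(L_1+1)$.

Suppose that $n-1\geq0$ terms have been chosen. The word $u_0$ is shorter than all forbidden words, so it lies in $\cL(X_{n-1})$. By Lemma \ref{lem-finite}, periodic points are dense in $X_{n-1}$. Hence $X_{n-1}\setminus Z$ contains a periodic orbit. Let $O_n$ be one with the smallest possible period. As $Z$ is closed and disjoint from $O_n$, no sufficiently long $O_n$-word occurs in $Z$. So Lemma \ref{lem-choice} provides an $n$th term such that $F_n$ does not occur in $Z$.

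Put $X=X_\infty$. Then $Z\subset X$, and Proposition \ref{prop-gluing} gives (1) and (3). The orbits $O_n$ are distinct, so $p_n\to\infty$. A periodic orbit in $X\setminus Z$ would have period at least $p_n$ for every $n$. Thus there is none, and (2) holds.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{cor-threshold}}]
Subshifts are expansive, so (1) implies (2) by Lemma \ref{lem-dictionary} (3) and Theorem \ref{thm-bounded}. By Lemma \ref{lem-dictionary} (2), statement (2) implies (3). Theorem \ref{thm-unbounded} with $Z=\varnothing$ shows that (3) implies (1).
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{cor-growth}}]
If $a=0$, let $Z$ be a single fixed point. Otherwise, let $Z\subset\{0,1\}^{\bZ}$ be the two-sided $\beta$-shift with $\beta=e^a$. It has entropy $a$ and is $1$-correcting \cite{PS}, so $\frac1n\log|\Per_n(Z)|\to a$ by Theorem \ref{thm-bounded}. Apply Theorem \ref{thm-unbounded} with $\delta=\log2-b$.
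\end{proof}

\begin{remark}
Expansiveness is needed in Theorem \ref{thm-bounded}. Take $Z=\varnothing$ above. Each $X_k$ with $k<\infty$ has specification by Lemma \ref{lem-finite}, and hence so does the product $\prod_{k\in\bN}X_k$. This product has no periodic point, since all periods in $X_k$ are at least $p_{k+1}$.
\end{remark}

\section{Endomorphisms}\label{sec-endo}

We now remove the periodic orbits in a different order, so that an endomorphism has to preserve certain chosen orbits.

\begin{proof}[{\bf Proof of Theorem \ref{thm-endo}}]
\textbf{Step 1: the construction.}
We build an admissible sequence in rounds. At the start of round $j\geq1$ we have $n_{j-1}$ terms and a periodic orbit $Q_j\subset X_{n_{j-1}}$ of least period $\pi_j$. Initially, $n_0=0$ and $Q_1$ is a fixed point.

As long as the current subshift contains a periodic orbit $O\neq Q_j$ of period at most $\pi_j$, we append a term with orbit $O$ by Lemma \ref{lem-choice}. We take its forbidden word so long that it is not a $Q_j$-word, so that $Q_j$ survives. This stops after finitely many steps. We then append a term with orbit $Q_j$. Call its index $n=n_j$, and require that
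\begin{equation}\label{eq-large}
L_n\geq D_j+2\pi_j+2j,\qquad\text{where }D_j=|\cA|^{2j+1}(2j+1+4n)+4n.
\end{equation}
By construction,
\begin{equation}\label{eq-only}
Q_j\text{ is the only periodic orbit of period at most $\pi_j$ in }X_{n_j-1}.
\end{equation}

Let $s_j$ be a $Q_j$-word of length $N_n-1$. It is $n$-free. By repeated use of Lemma \ref{lem-finite}, there is a word $w_j$ with $|w_j|\leq D_j$ which contains all $n$-free words of length $2j+1$, and for which $s_jw_js_j$ is $n$-free. Put
\[
y^{(j)}=\cdots s_jw_js_jw_j\cdots.
\]
Each subword of $y^{(j)}$ of length at most $N_n$ occurs in $s_jw_js_j$, so $y^{(j)}\in X_n$. Let $Q_{j+1}$ be its orbit. This ends round $j$.

By \eqref{eq-only}, $X_{n_j}$ has no periodic orbit of period at most $\pi_j$. Hence $\pi_{j+1}>\pi_j$, and $X=X_\infty$ has no periodic point. It is $\gamma$-gluing by Proposition \ref{prop-gluing}.

\textbf{Step 2: the orbits $Q_j$ are preserved.}
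Let $\Phi$ be an endomorphism of $X$ with radius $r\geq1$. Extend its local rule arbitrarily to all words of length $2r+1$, so that $\Phi$ acts on $\cA^{\bZ}$. We claim that $\Phi(Q_j)\subset Q_j$ for all $j\geq r$.

Let $n=n_j$ and $x\in Q_j$. Subwords of $x$ of length $N_{n-1}+2r<N_n$ are $\infty$-free, so they belong to $\cL(X)$ by Lemma \ref{lem-break}. Their images under the local rule also belong to $\cL(X)$. Hence $\Phi x\in X_{n-1}$. The period of $\Phi x$ divides $\pi_j$, so the claim follows from \eqref{eq-only}.

\textbf{Step 3: $\Phi$ is a power of the shift.}
Fix $j\geq r$, and write $n=n_j$ and $y=y^{(j)}$. By Step 2 for $Q_{j+1}$, we have $\Phi y=\sigma^ty$ for some $t\in\bZ$. We may change $t$ by any multiple of $|s_jw_j|$.

Fix one of the displayed copies of $s_j$ in $y$. Let $I=[\alpha,\beta]$ be the largest interval containing it such that $y_I$ is a $Q_j$-word. This interval is finite because $F_n$ does not occur in $y$. By Step 2 for $Q_j$, the word $(\Phi y)_{[\alpha+r,\beta-r]}$ is a $Q_j$-word. In other words, $y_J$ is a $Q_j$-word, where
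\[
J=[\alpha+r+t,\ \beta-r+t].
\]
By (A2) and \eqref{eq-large}, both $|J|$ and $|s_j|$ are at least $|w_j|+2\pi_j$. A subinterval of $J$ of length $|w_j|+2\pi_j$ meets at most one displayed copy of $w_j$ and at most two of $s_j$. So $J$ shares at least $\pi_j$ places with some displayed copy of $s_j$. After changing $t$, we may assume that this is the fixed copy. By Lemma \ref{lem-periodic} and the maximality of $I$, we get $J\subset I$, that is, $|t|\leq r$.

Now $\Phi$ and $\sigma^t$ both have radius $r$, and they agree at $y$. The point $y$ contains every word of $\cL(X)$ of length $2r+1$. Therefore $\Phi=\sigma^t$ on $X$.
\end{proof}

\end{document}
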